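\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Spheres with any number of blocks and holes]{The generic rigidity of triangulated spheres with any number of blocks and holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

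\subjclass[2020]{Primary 52C25; Secondary 05B35, 05C10}

\begin{abstract}
A combinatorial characterisation of minimal $3$-rigidity is obtained for all block and hole graphs, together with a min-max formula for the rank of the generic rigidity matroid. For a graph with $m$ blocks the conditions are edge counts over families of at most $m$ vertex sets, and the bound $m$ in the rank formula is sharp. For one block this is the $(3,6)$-tightness criterion of Cruickshank, Kitson and Power. For two blocks the only further obstruction is of double banana type. In particular, the rank of a block and hole graph equals its $C_2^1$-cofactor rank, as a conjecture of Whiteley predicts.
\end{abstract}

\maketitle

\section{Introduction}
The rigidity of convex triangulated polyhedra goes back to Cauchy and Dehn. In its generic form, due to Gluck \cite{glu}, it says that the graph of a triangulated sphere is \emph{minimally $3$-rigid}: its generic bar-joint frameworks in $\bR^3$ are infinitesimally rigid and no edge is redundant. Whiteley \cite{whi-poly} and Finbow-Singh and Whiteley \cite{fin-whi} asked what happens when some discs of the sphere are opened into holes and others are stiffened into blocks.

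We follow the terminology of Cruickshank, Kitson and Power \cite{ckp}. A \emph{face graph} $G$ arises from a triangulated sphere by emptying some internally disjoint discs and labelling each non-triangular face by $B$ or $H$. A \emph{block and hole graph} $\hat G$ is formed by attaching a minimally $3$-rigid graph, called a block, along the boundary cycle of each $B$-face. Distinct blocks meet only in $G$, and we take $\hat G$ to be simple.

The main theorem of \cite{ckp} shows that if there is a single block, or a single hole, then $\hat G=(V,E)$ is minimally $3$-rigid exactly when it is \emph{$(3,6)$-tight}. This means that $|E|=3|V|-6$ and that each set $X$ of three or more vertices spans at most $3|X|-6$ edges. For a single block, Jord\'an \cite{jor} later found a rank formula, and Chen, Cruickshank and Kitson \cite{cck} gave a construction by vertex splitting alone and a polynomial time test. With two blocks and two holes, neither $(3,6)$-tightness nor the conditions conjectured in \cite{fin-whi} are sufficient \cite{ckp}. We know of no earlier characterisation covering this case.

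\subsection{The main result}
Let $\cX$ be a family of vertex sets, each with at least three elements. Call $\cX$ \emph{admissible} if
\begin{equation}\label{e:adm}
\sum_{X\in\cY}(2|X|-5)\le 2\,\Bigl|\bigcup\cY\Bigr|-6
\end{equation}
for every subfamily $\cY$ of two or more sets with a common vertex. Thus two sets form an admissible family exactly when they share at most two vertices. A \emph{hinge} is a pair $h$ of vertices lying in $\deg h\geq2$ members of $\cX$. Put
\[
\val(\cX)=\sum_{X\in\cX}(3|X|-6)-\sum_{h\text{ a hinge}}(\deg h-1).
\]
For a given graph, $i(\cX)$ denotes the number of edges which lie within some member of $\cX$. We call $i(\cX)\le\val(\cX)$ the \emph{hinge inequality} for $\cX$. The rank function of the generic $3$-dimensional rigidity matroid is denoted by $r$.

\begin{theorem}\label{t:main}
Let $\hat G=(V,E)$ be a block and hole graph with $m$ blocks and any number of holes. The following are equivalent.
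\begin{enumerate}[(i)]
\item $\hat G$ is minimally $3$-rigid.
\item $|E|=3|V|-6$, and the hinge inequality holds for every admissible family of at most $m$ sets.
\item $E$ is a base of the generic $C_2^1$-cofactor matroid on $V$.
\end{enumerate}
Moreover, whether or not these hold, $r(\hat G)$ equals the cofactor rank of $\hat G$, and
\begin{equation}\label{e:rank}
r(\hat G)=\min_{\cX}\bigl(|E|-i(\cX)+\val(\cX)\bigr),
\end{equation}
where $\cX$ ranges over the admissible families, possibly empty, of at most $m$ sets.
\end{theorem}

For $m=1$ condition (ii) is $(3,6)$-tightness. Example \ref{ex:sharp} shows that for every $m$ the formula \eqref{e:rank} can require $m$ sets. The case $m=2$ is as follows.

\begin{cor}\label{c:two}
A block and hole graph with two blocks is minimally $3$-rigid if and only if it is $(3,6)$-tight and no two $(3,6)$-tight subgraphs, each with at least three vertices, have precisely a pair of non-adjacent vertices in common.
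\end{cor}

Counts of this type originate with Dress. Clinch, Jackson and Tanigawa \cite{cjt1,cjt2} proved that they describe the cofactor matroid, and Whiteley's conjecture \cite{whi-mat} that this is the rigidity matroid remains open (see \cite{jjv}). We use the results of \cite{cjt1,cjt2} as stated in Theorem \ref{t:cjt}. Admissibility is modelled on the local closure condition of Jackson, Jord\'an and Vill\'anyi \cite[Section 3]{jjv}.

The proof has two parts. In Sections \ref{s:trans} and \ref{s:small} we show that the two ranks agree. The usual obstacle to such a result is a vertex of degree five. We consider a minimal counterexample together with its transpose, in which blocks and holes are exchanged as in Finbow, Ross and Whiteley \cite{frw}. Euler's formula then leaves just one troublesome type of vertex, and the neighbours of such a vertex turn out to have compensating degrees. In Section \ref{s:hinge} we show that one set per block is enough.

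\section{Stresses and clusters}

\subsection{Motions and stresses}
Fix generic points $q_v\in\bR^3$, $v\in V$, and put $p_v=(q_v,1)\in\bR^4$. A velocity $\bar u_v\in\bR^3$ is recorded as $u_v=(\bar u_v,-\bar u_v\cdot q_v)$. So a \emph{velocity field} is a map $u:V\to\bR^4$ with $u_v\cdot p_v=0$. Its \emph{strain} on a pair $vw$ is
\[
s_{vw}(u)=u_v\cdot p_w+u_w\cdot p_v=-(\bar u_v-\bar u_w)\cdot(q_v-q_w).
\]
A \emph{motion} of a graph $J$ is a field with no strain on the edges of $J$. A field is \emph{trivial} on $X\subseteq V$ if $u_v=Ap_v$ on $X$ for a skew-symmetric matrix $A$, or equivalently if it has no strain on the pairs in $X$. The set $X$ is \emph{rigid in $J$} if all motions of $J$ are trivial on $X$. Two rigid sets with three common vertices have rigid union.

A \emph{stress} is a real function $\omega$ on pairs with $\sum_e\omega_es_e=0$. Equivalently $\sum_w\omega_{vw}(p_w-p_v)=0$ for all $v$, or again $\sum_w\omega_{vw}\,p_v\wedge p_w=0$ for all $v$. It \emph{vanishes at $v$} if it is zero on all pairs containing $v$. Otherwise it is nonzero on at least four such pairs. Let $\cS(J)$ be the space of stresses supported on $E(J)$, so that $r(J)=|E(J)|-\dim\cS(J)$. We write $K_X$ for the complete graph on $X$, $\cS(X)$ for $\cS(K_X)$, and $K_\cX$ for $\bigcup_{X\in\cX}K_X$.

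\subsection{Admissible families}
Deleting a vertex from one member of $\cY$ lowers the left side of \eqref{e:adm} by $2$ and the right side by at most $2$. So \eqref{e:adm} survives when the members are replaced by subsets.

\begin{lemma}\label{l:six}
Let $\cX$ be admissible, let $\omega_X\in\cS(X)$ for $X\in\cX$, and suppose that exactly $k\geq1$ of these stresses do not vanish at $w$. Then $\sum\omega_X$ is nonzero on at least four pairs containing $w$, and on at least six if $k\ge2$. In particular the sum of the spaces $\cS(X)$ is direct.
\end{lemma}

\begin{proof}
Assume $k\ge2$ and consider the $k$ nonempty sets $S_X=\{y:\omega_X(wy)\neq0\}$, with union $S$. Applied to the sets $S_X\cup\{w\}$, inequality \eqref{e:adm} gives $\sum(2|S_X|-3)\le2|S|-4$. The number of vertices in exactly one $S_X$ is therefore at least
\[
2|S|-\sum|S_X|\ge4+\sum(|S_X|-3)\ge6.\qedhere
\]
\end{proof}

Note that $\val(\cX)=|E(K_\cX)|-\sum\dim\cS(X)$. So for every graph $J$ and every admissible $\cX$,
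\begin{equation}\label{e:upper}
r(J)\le r(J\cup K_\cX)\le|E(J)|-i(\cX)+\val(\cX).
\end{equation}
Call $\cX$ \emph{exact} for $J$ if equality holds throughout. This means that the members of $\cX$ are rigid in $J$ and that $\cS(J\cup K_\cX)=\bigoplus\cS(X)$.

\subsection{The cofactor matroid}
Let $c$ and $\cl$ denote rank and closure in the generic $C_2^1$-cofactor matroid on the pairs of $V$ \cite{whi-mat}. In this matroid $c(K_X)=r(K_X)$, and every $K_5$ is a circuit. We need the following further facts.

\begin{theorem}\label{t:cjt}
Let $J$ be a graph.
\begin{enumerate}[(i)]
\item $r(J)\le c(J)$ \cite{cjt1}.
\item If $J=\cl(J)$ and $\cX$ is the family of maximal cliques of $J$ with at least five vertices, then $c(J)=|E(J)|-i(\cX)+\val(\cX)$ \cite[Theorem 6.3]{cjt2}.
\item If $J=\cl(J)$ then the neighbours of any vertex induce a graph which is closed in the generic $2$-dimensional rigidity matroid \textup{(}a consequence of coning \cite{whi-mat}; see \cite[Section 3]{jjv}\textup{)}.
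\item A graph which is closed in the generic $2$-dimensional rigidity matroid has rank $\sum(2|S|-3)$ in that matroid, where $S$ runs over its maximal cliques with at least two vertices \cite{ly}.
\end{enumerate}
\end{theorem}

\begin{definition}
A graph $J$ is \emph{tame} if $r(J)=c(J)$. The \emph{clusters} of a tame graph are the maximal cliques of $\cl(J)$ with at least three vertices.
\end{definition}

If $J\subseteq J'$, $r(J)=r(J')$ and $J'$ is tame, then $J$ is tame, by Theorem \ref{t:cjt}(i).

\begin{lemma}\label{l:clusters}
The clusters of a tame graph $J$ are rigid in $J$, they form an admissible family, and $\cS(\cl(J))=\bigoplus_Y\cS(Y)$, where $Y$ runs over the clusters.
\end{lemma}

\begin{proof}
We have $r(J)\le r(\cl(J))\le c(J)=r(J)$, so the clusters are rigid. Take two or more clusters $Y$ containing a vertex $w$, and let $S$ be the union of the sets $Y-w$. By Theorem \ref{t:cjt}(iii) and (iv), the union of the cliques on the sets $Y-w$ has $2$-dimensional rank $\sum(2|Y|-5)$. This is less than $2|S|-3$, since otherwise $S$ would be a clique. This proves \eqref{e:adm}. The sum of the $\cS(Y)$ is now direct, and by Theorem \ref{t:cjt}(ii) its dimension is $|E(\cl(J))|-c(J)=\dim\cS(\cl(J))$.
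\end{proof}

Thus a stress $\omega$ of $\cl(J)$ has well-defined \emph{components} $\omega_Y\in\cS(Y)$.

\begin{lemma}\label{l:glue}
Let $J=J_1\cup J_2$ and $Z=V(J_1)\cap V(J_2)$. Suppose that $J_1\cap J_2$ contains a graph $J_0$ with $r(J_0)\ge r(K_Z)-1$. If $J_i$ and $J_i\cup K_Z$ are tame for $i=1,2$, then $J$ is tame.
\end{lemma}

\begin{proof}
A functional in the span of the edge strains of both $J_1$ and $J_2$ depends only on $u|_Z$ and annihilates trivial fields. So it lies in the span of the edge strains of $K_Z$. The space of such functionals therefore has dimension $r(J_0)$ or $r(K_Z)$. In the first case, by submodularity,
\[
r(J)=r(J_1)+r(J_2)-r(J_0)\ge c(J_1)+c(J_2)-c(J_0)\ge c(J).
\]
In the second case $r(J)=r(J\cup K_Z)$, and the same calculation applies to the graphs $J_i\cup K_Z$ with $K_Z$ in place of $J_0$.
\end{proof}

\subsection{Planar hypergraphs}
The induction requires a larger class than that of block and hole graphs. A hypergraph $\cH$ on $V$ is \emph{planar} if its vertex--hyperedge incidence graph is planar. Let $\cP$ be the class of graphs $K_\cH$, on the vertex set $V$, with $\cH$ planar. The following operations preserve planarity, being deletions, a contraction and a $Y$--$\Delta$ move in the incidence graph.
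\begin{enumerate}[(P1)]
\item Delete a hyperedge, or delete a vertex from a hyperedge.
\item Replace the hyperedges containing $v$ by their union with $v$ removed.
\item Replace a hyperedge of size three by its three pairs.
\end{enumerate}

A \emph{labelled plane graph} $G$ is a loopless multigraph drawn in the sphere, in which some faces, each bounded by a cycle of length at least four, are labelled $B$. Let $G^*$ be the simple graph obtained by completing each $B$-face to a clique. The edges and $B$-faces of $G$ form a planar hypergraph, so $G^*\in\cP$. Conversely every graph in $\cP$ has this form: draw a cycle, or an edge, closely around the star of each hyperedge in the incidence graph. We often identify a face with its vertex set.

\begin{theorem}\label{t:tame}
Every graph in $\cP$ is tame.
\end{theorem}

\section{Separations and block-hole transposition}\label{s:trans}

Suppose that Theorem \ref{t:tame} fails. In this section and the next, $G$ is a labelled plane graph for which $\Gamma=G^*$ is not tame, chosen with $|V|$ least and then with $|E(G)|$ least. Clearly $|V|\geq5$. We write $N_\Gamma[v]$ for the set consisting of $v$ and its neighbours in $\Gamma$.

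\subsection{$3$-connectedness}

\begin{lemma}\label{l:star}
No set $N_\Gamma[v]$ is rigid in $\Gamma$.
\end{lemma}

\begin{proof}
Otherwise complete $N_\Gamma[v]$ to a clique, obtaining $\Gamma'$ with $r(\Gamma')=r(\Gamma)$. By (P2), $\Gamma'-v$ is in $\cP$ and so is tame. Restoring $v$ raises $r$ by $\min(3,\deg v)$. It raises $c$ by no more, as $K_5$ is a circuit. So $\Gamma'$ and $\Gamma$ are tame, a contradiction.
\end{proof}

\begin{lemma}
The graph $G$ is simple and $3$-connected.
\end{lemma}

\begin{proof}
Suppose that a simple closed curve $\gamma$ meets $G$ in at most two points, all of them vertices, and has vertices strictly on both sides. It crosses at most two $B$-faces, and if it crosses one then it passes through two vertices $a,b$ of that face. Let $Z$ consist of the vertices on $\gamma$ and on the crossed $B$-faces, and let $J_0$ be the union of the cliques on these faces. Then $r(J_0)\ge r(K_Z)-1$.

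Let $V_i$ consist of $Z$ and the vertices on side $i$, and put $J_i=\Gamma[V_i]$. Then $\Gamma=J_1\cup J_2$ and $J_i\in\cP$. Also $J_1\cup K_Z\in\cP$. To see this, keep the edges and uncrossed $B$-faces on side $1$, place a node for the hyperedge $Z$ on side $2$, and join it to the vertices of $Z$ on side $1$ through the crossed faces. Likewise $J_2\cup K_Z\in\cP$. By Lemma \ref{l:glue} and minimality, one of the $V_i$, say $V_1$, is all of $V$.

Take a vertex $v$ strictly on side $2$. It lies on a crossed $B$-face $X$, and $N_\Gamma[v]\subseteq Z$. By Lemma \ref{l:star} it has a neighbour outside $X$, which lies on a second crossed $B$-face $Y$. Together with $a$ and $b$ this gives $v$ three neighbours in $Y$. So $Y\cup\{v\}$ is rigid, and hence so is $Z=X\cup Y$, contrary to Lemma \ref{l:star}.

There is therefore no such curve. If $G$ had parallel edges then one side of them would contain no vertex. There would be a face of length two, and one of its edges could be deleted without changing $\Gamma$. So $G$ is simple. Finally, a separating set of at most two vertices in a plane graph gives a curve of the excluded kind.
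\end{proof}

It follows that the faces of $G$ are bounded by induced cycles and that two faces share at most a vertex or an edge. Label the remaining non-triangular faces $H$. Let $G_t$ be obtained by exchanging the labels $B$ and $H$, and put $\Gamma_t=G_t^*$.

\begin{definition}
A \emph{bar} is an edge of $G$ which lies on no $B$-face. The \emph{frame} $\Phi(v)$ of a vertex $v$ consists of its neighbours in $G$ and one further vertex, chosen arbitrarily, from each $B$-face at $v$. Put $\delta(v)=|\Phi(v)|$. Let $\Gamma^v$ be obtained from $\Gamma$ by deleting the edges $vw$ with $w\notin\Phi(v)$. The corresponding objects for $G_t$ are $\delta_t(v)$ and $\Gamma_t^v$.
\end{definition}

Each deleted edge completes a $K_5$ within a $B$-face. So $\Gamma^v$ has the same motions and the same ranks $r$ and $c$ as $\Gamma$. Also every stress of $\Gamma$ is a stress of $\Gamma^v$ plus stresses supported within $B$-faces at $v$.

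\subsection{Transposition}
The next lemma is a local form of the swapping theorem of \cite{frw}. Its proof uses only that $G$ is simple and $3$-connected, so it applies equally with $G$ and $G_t$ exchanged.

\begin{lemma}\label{l:swap}
There is a linear surjection $\omega\mapsto u$ from $\cS(\Gamma)$ onto the motions of $\Gamma_t$ modulo trivial motions, which annihilates the stresses supported within a $B$-face and has the following properties.
\begin{enumerate}[(i)]
\item For a bar $e$, $\omega_e=0$ if and only if $u$ is trivial on the union of the two faces at $e$.
\item A stress $\omega$ of $\Gamma^v$ vanishes at $v$ if and only if $u$ is trivial on $N_{\Gamma_t}[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\bigwedge^3\bR^4$ with $\bR^4$ by the determinant. The trivial fields are then the maps $v\mapsto W\wedge p_v$ with $W\in\bigwedge^2\bR^4$. Form a plane graph $G^+$ by placing a node in each $B$-face and joining it by spokes to the vertices of that face. Call the resulting triangles \emph{sectors}.

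A stress $\omega$ defines a $\bigwedge^2\bR^4$-valued flow on $G^+$. Along an edge of $G$, from $v$ to $w$, send $\omega_{vw}\,p_v\wedge p_w$. Along the spoke from $v$ into a $B$-face $X$, send the sum of $\omega_{vw}\,p_v\wedge p_w$ over the diagonals $vw$ of $X$. This flow is conserved at every vertex and node. By planarity it is given by the differences of bivectors $W_F$ assigned to the faces $F$ of $G^+$, which are unique up to a common constant. The flow on each edge at $v$ is divisible by $p_v$, so $u_v=W_F\wedge p_v$ is the same for all faces $F$ at $v$. The field $u$ is trivial on each edge and each $H$-face of $G$, so it is a motion of $\Gamma_t$.

Adding a multiple of $p_v\wedge p_w$ to the bivector of a sector on $vw$ does not alter $u$. A stress supported within a $B$-face arises from $W=0$ by such changes, and so it gives $u=0$.

Conversely let $u$ be a motion of $\Gamma_t$. For each face $F$ of $G^+$ choose $W_F$ representing $u$ on the vertices of $G$ in $F$. The differences form a conserved flow. Its value on an edge $vw$ of $G$ is a multiple of $p_v\wedge p_w$. Its values on the spokes of a $B$-face $X$ have the form $p_v\wedge f_v$ and sum to zero. They thus form an equilibrium load, which is resolved by coefficients on the edges of the rigid graph $K_X$. All these coefficients together form a stress of $\Gamma$. Its bivectors differ from the $W_F$ only by changes on sectors of the kind above, so it maps to $u$.

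Statement (i) holds because a bivector is determined by its field on three vertices. For (ii), if $\omega$ vanishes at $v$ then all the $W_F$ at $v$ agree, and so $u$ is trivial on $N_{\Gamma_t}[v]$. For the converse we may assume that $u=0$ on this set. Then $W_F=0$ for the faces at $v$ which are not sectors, and $W_F$ is a multiple of $p_v\wedge p_w$ for a sector on $vw$. Let $a,b,d$ be the frame vertices on a $B$-face at $v$, with $vd$ the diagonal. The flow $\omega_{vd}\,p_v\wedge p_d$ on the spoke is the difference of the bivectors of the sectors on $va$ and $vb$. Since $p_v,p_a,p_b,p_d$ are independent, both bivectors are zero. So all the $W_F$ at $v$ are zero and $\omega$ vanishes at $v$.
\end{proof}

\begin{prop}\label{p:M}
The following statements hold for $G$ and $\Gamma$, and also for $G_t$ and $\Gamma_t$.
\begin{enumerate}[(M1)]
\item No set $N_\Gamma[v]$ is rigid in $\Gamma$.
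\item For each $v$, some stress of $\Gamma^v$ does not vanish at $v$.
\item If an edge of $G$ lies on no $H$-face, the union of its two faces is not rigid in $\Gamma$.
\item Each bar lies in the support of a stress of $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider $G$ first. Statement (M1) is Lemma \ref{l:star}. If (M2) fails then
\[
r(\Gamma)=r(\Gamma-v)+\delta(v)=c(\Gamma-v)+\delta(v)\ge c(\Gamma^v)=c(\Gamma).
\]
If (M3) fails, delete the edge and label the merged face $B$. By minimality this gives a tame graph containing $\Gamma$, with the same rank $r$. If (M4) fails for $e$, then $\Gamma-e=(G-e)^*$ is tame and $r(\Gamma)=r(\Gamma-e)+1\ge c(\Gamma)$. In each case $\Gamma$ is tame, a contradiction.

By Lemma \ref{l:swap}, (M2) and (M4) for $G$ give (M1) and (M3) for $G_t$. By the same lemma applied to $G_t$, (M1) and (M3) for $G$ give (M2) and (M4) for $G_t$.
\end{proof}

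From now on we use only $3$-connectedness, (M1)--(M4), and the tameness of graphs in $\cP$ with fewer than $|V|$ vertices. Every conclusion about $G$ therefore holds for $G_t$ as well.

\section{Vertices of small degree}\label{s:small}

For any graph $J$, the motions of $J-v$ have a basis defined over the field generated by the coordinates of the other vertices. A homogeneous polynomial over that field which vanishes at $p_v$ is identically zero. We use this repeatedly, treating $p_v$ as a variable $x\in\bR^4$.

\subsection{Degrees four and five}
Part (i) below is a form of the classical $1$-extension lemma; see \cite{hw} for another proof with a variable vertex. Part (ii) plays the role of the analysis of bad motions in \cite{cjt1}.

\begin{lemma}\label{l:five}
Let $v$ be a vertex of a graph $J$, with neighbour set $N$.
\begin{enumerate}[(i)]
\item If a stress of $J$ is nonzero on exactly four edges at $v$, then the five ends of these edges form a rigid set.
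\item Suppose that $|N|=5$, that $J[N]$ contains a triangle or a spanning path, and that $N\cup\{v\}$ is not rigid. Suppose that some stress of $J$ does not vanish at $v$, and that every such stress is nonzero on all five edges at $v$. Then there are a labelling $N=\{1,\dots,5\}$ and nonzero scalars $c_4,c_5$ such that, modulo trivial fields, the restrictions to $N$ of the motions of $J-v$ are exactly the fields
\begin{equation}\label{e:sing}
u_1=u_2=u_3=0,\quad u_4=c_4z,\quad u_5=c_5z\qquad(z\perp p_4,p_5).
\end{equation}
In particular no edge joins $\{1,2,3\}$ to $\{4,5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given neighbours $1,2,3,4$, write $x=\sum_{i\le4}x_ip_i$, and for a motion $u$ of $J-v$ put
\[
Q_u(x)=\sum_{i\le4}x_i\,(u_i\cdot x)=\sum_{i<j\le4}s_{ij}(u)\,x_ix_j .
\]

(i) The four coefficients of the stress at $v$ are proportional to the coordinates $x_i$ of $p_v$. Applying the stress to $u$, extended by $u_v=0$, gives $Q_u(p_v)=0$. As this holds for all $u$, every $Q_u$ is zero. So the four neighbours are rigid in $J-v$, and (i) follows.

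(ii) Let $\sum_{i\le5}\lambda_ip_i=0$, with all $\lambda_i\ne0$, and put $L_u(x)=\sum\lambda_i\,(u_i\cdot x)$. The polynomials $L_u$ and $Q_u$ are both zero exactly when $u$ is trivial on $N$, and both vanish at $p_v$ if $u$ extends to a motion of $J$. Let $M$ be the space of restrictions to $N$ of motions of $J-v$, modulo trivial fields. If $\dim M\le1$ then no nonzero element of $M$ extends, and so $N\cup\{v\}$ is rigid. Thus $\dim M\ge2$.

The coefficients of a stress at $v$ are a combination of $\lambda$ and $(x_1,\dots,x_4,0)$, evaluated at $x=p_v$. So the functionals $u\mapsto L_u(p_v)$ and $u\mapsto Q_u(p_v)$ are dependent on $M$, and hence
\begin{equation}\label{e:LQ}
L_uQ_{u'}=L_{u'}Q_u\qquad(u,u'\in M)
\end{equation}
as polynomials. We claim that there are scalars $c_i$ such that each element of $M$ has a representative $u_i=c_iz$ with $z\in\bR^4$.

Suppose first that $L_u=0$ for all $u$. Then $u_i=Ap_i$ on $N$ for some matrix $A$, and $Q_u(x)=x\cdot Ax$. If $12345$ is a path in $J$ then $Q_u$ vanishes on the span of $p_i$ and $p_{i+1}$ for each $i\le4$. The first three of these conditions give $Q_u=\alpha x_1x_3+\beta x_1x_4+\gamma x_2x_4$. The last gives $\beta\lambda_1+\gamma\lambda_2=0$ and $\alpha=0$. So $\dim M\le1$, which is false. Hence $J[N]$ contains a triangle. We may take $u=0$ on it, and then $A=zn^T$ with $n$ a fixed normal to its span. The claim holds with $c_i=n\cdot p_i$.

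Suppose next that some $L_u$ is nonzero. By \eqref{e:LQ}, $u\mapsto L_u$ is injective on $M$. Since $\dim M\geq2$, unique factorisation gives a linear form $\mu$ with $Q_u=\mu L_u$ for all $u$. Put $x_5=0$ and $\rho_i(x)=x_i-\lambda_i\mu(x)$. Then
\[
\sum\rho_i(x)p_i=x,\qquad\sum\rho_i(x)\,(u_i\cdot x)=0 .
\]
So $Ax=\sum\rho_i(x)u_i$ defines a skew-symmetric matrix. After subtracting the trivial field $Ap_i$ we have $\sum\rho_i(x)u_i=0$ for all $x$. The image of $\rho$ is a hyperplane in $\bR^5$, and the claim holds with $(c_i)$ its normal.

Now $z$ ranges over a space of dimension at least two, and $c_i\,z\cdot p_i=0$. So at most two of the $c_i$ are nonzero. If at most one were, then four neighbours would be rigid in $J-v$, giving a stress with exactly four nonzero edges at $v$. This proves \eqref{e:sing}. Finally $s_{ij}(u)=c_j\,z\cdot p_i$ is not identically zero when $i\le3<j$.
\end{proof}

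\subsection{Singular vertices}
Suppose that a vertex $v$ of $G$ lies on $\tau$ triangular faces and $\ell$ labelled faces. Its \emph{excess} is
\[
\varepsilon(v)=\delta(v)+\delta_t(v)-12=2\tau+3\ell-12 .
\]
Euler's formula gives
\begin{equation}\label{e:euler}
\sum_v\varepsilon(v)=-24-3\sum_{F\text{ labelled}}(|F|-4)<0 .
\end{equation}

\begin{definition}
A vertex $v$ is \emph{singular for $G$} if its faces are, in cyclic order, a $B$-face, an $H$-face, a triangle and an $H$-face, and the motions of $\Gamma-v$ on $\Phi(v)$ are given by \eqref{e:sing}, with $1,2,3$ on the $B$-face and $4,5$ on the triangle.
\end{definition}

\begin{lemma}\label{l:neg}
If $\varepsilon(v)<0$ then $v$ is singular for $G$ or for $G_t$. In particular $\varepsilon(v)=-1$.
\end{lemma}

\begin{proof}
By symmetry assume $\delta(v)\le5$. By (M1), $\Phi(v)\cup\{v\}$ is not rigid, since it shares four vertices with each $B$-face at $v$.

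Suppose that a stress of $\Gamma^v$ has exactly four nonzero edges at $v$. By Lemma \ref{l:five}(i) their ends form a rigid set $S$, and so there is a fifth frame vertex $y\notin S$. If $vy$ lies within a $B$-face, that face shares three vertices with $S$. If $vy$ is a bar then, by (M4), a combination of two stresses of $\Gamma^v$ has exactly four nonzero edges at $v$, including $vy$. In both cases $S\cup\{y\}$ is rigid, a contradiction.

By (M2) it follows that $\delta(v)=5$ and that the stress hypotheses of Lemma \ref{l:five}(ii) hold for $\Gamma^v$. If $v$ is on a $B$-face then $\Phi(v)$ contains a triangle. If not, then $v$ has degree five in $G$, and $\varepsilon(v)<0$ gives $\tau\ge4$ and hence a spanning path. So \eqref{e:sing} holds and $\Gamma[\Phi(v)]$ is disconnected. This rules out the spanning path. It also rules out two $B$-faces at $v$, since their two triangles would cover $\Phi(v)$ and share a vertex.

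Thus $v$ has degree four in $G$ and lies on one $B$-face, whose frame vertices are $1,2,3$. The two faces next to it are not triangles, by the last assertion of Lemma \ref{l:five}, so they are $H$-faces. The fourth face is a triangle because $\varepsilon(v)<0$.
\end{proof}

\begin{lemma}\label{l:nbr}
If $v$ is singular for $G$, then the other two vertices of its triangle have $\delta\ge6$.
\end{lemma}

\begin{proof}
Label $\Phi(v)$ so that $1$ and $3$ are adjacent to $v$ in $G$. Suppose that $\delta(4)\le5$; the argument for the vertex $5$ is the same. For $i=1,3$ let $J_i$ be $\Gamma-v$ with the edges $i4$ and $i5$ added. It arises by contracting the edge $vi$ of $G$, so it lies in $\cP$ and is tame. Its motions are the motions of $\Gamma-v$ with $z\cdot p_i=0$.

By \eqref{e:sing}, $c_5s_{i4}-c_4s_{i5}$ annihilates the motions of $\Gamma-v$. So $J_i$ has a stress which is nonzero on $i4$. The $B$-faces at $4$ contain neither $v$ nor $i$. Subtracting stresses within them, we may assume that the edges at $4$ in the support lead to $(\Phi(4)-v)\cup\{i\}$, a set of at most five vertices. By Lemmas \ref{l:six} and \ref{l:clusters}, only one component of this stress does not vanish at $4$. So some cluster of $J_i$ contains $4$, $i$ and at least three vertices of $\Phi(4)-v$. Since $|\Phi(4)-v|\le4$, there is a set $R$ of three vertices, containing $4$, such that $R\cup\{i\}$ is rigid in $J_i$ for both $i=1$ and $i=3$.

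The functionals $z\cdot p_1$ and $z\cdot p_3$ are independent. So the motions of $J_1$ and $J_3$ together span those of $\Gamma-v$, and $R$ is rigid in $\Gamma-v$. For a motion $u$ of $\Gamma-v$ which is zero on $R$, we have $u_i=0$ if and only if $z\cdot p_i=0$. On the space of these motions the maps $u\mapsto u_1$ and $u\mapsto u_3$ therefore have rank one, while $u\mapsto(u_1,u_3)$ has rank two.

Now consider the placements near $q$ which fix $R$ and preserve the edge lengths of $\Gamma-v$. All the relevant Jacobians have locally constant rank at the generic point $q$. So these placements form a manifold, on which the vertices $1$ and $3$ trace smooth arcs $\gamma_1,\gamma_3\subset\bR^3$, and, after shortening the arcs, every pair of positions in $\gamma_1\times\gamma_3$ occurs. But $13$ is an edge of $\Gamma-v$, so $|a-b|$ is constant for $a\in\gamma_1$ and $b\in\gamma_3$. Hence $(a-a')\cdot(b-b')=0$ for all $a,a'\in\gamma_1$ and $b,b'\in\gamma_3$. In $\bR^3$ this forces one of the arcs to be straight. That arc also lies on a sphere, which is impossible.
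\end{proof}

\subsection{A vertex of excess zero}

\begin{lemma}\label{l:zero}
No vertex lies on exactly three triangles, one $B$-face and one $H$-face.
\end{lemma}

\begin{proof}
Let $w$ be such a vertex. Let its neighbours in $G$ be $a,1,2,3,b$ in cyclic order, with $a,b$ on the $B$-face $X$. After a reflection we may assume that $wa1$ and $w12$ are faces, and that so is $w23$ (Case I) or $w3b$ (Case II).

Regard velocities as linear forms, writing $u_j(x)=u_j\cdot x$. Let $M$ be the space of triples $u=(u_1,u_2,u_3)$ given by motions of $\Gamma-w$ which are zero on $X-w$. They satisfy
\[
u_j(p_j)=0,\qquad u_1(p_a)=0,\qquad u_1(p_2)+u_2(p_1)=0,
\]
together with $u_2(p_3)+u_3(p_2)=0$ in Case I and $u_3(p_b)=0$ in Case II. We note two facts.
\begin{enumerate}[(a)]
\item Some $u\in M$ has $u(p_w)=0$ and $u_1\ne0$. This is (M3) for the edge $wa$. Since $p_w$ is generic, the forms $u_1$ for $u\in M$ span at least two dimensions.
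\item On a subspace of $M$ where $u_2$ is a fixed multiple of $u_1$, the forms $u_1$ span at most one dimension. Indeed they vanish at $p_1$, $p_2$ and $p_a$.
\end{enumerate}
Every stress $\omega$ of $\Gamma$ satisfies $\sum_j\omega_{wj}u_j(p_w)=0$ on $M$. By (M4) there is one which is nonzero on all three bars $wj$. So $M$ has rank at most two over the field $\bR(x)$. Rank one would make $u_2$ a fixed multiple of $u_1$, by (a) and unique factorisation, contrary to (b). So the rank is two, and (a) gives $\dim_\bR M\ge3$.

Let $e=(e_1,e_2,e_3)$ be the relation $\sum e_ju_j=0$ on $M$ whose entries are homogeneous polynomials of the same degree $k$ with no common factor. All the $e_j$ are nonzero, by the choice of stress. For $u,u'\in M$ the cross product $u\times u'$ is a polynomial multiple of $e$, so $k\le2$.

If $k=2$, all these cross products are constant multiples of $e$. By Cramer's rule $\dim M=2$, a contradiction.

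If $k=0$, consider those $u\in M$ with $u_1(p_2)=0$. Then $u_2(p_1)=0$, and the relation gives $u_3(p_1)=u_3(p_2)=0$. In Case I we get $u_2(p_3)=0$, hence $u_1(p_3)=0$ and $u_1=0$, while $u_2$ vanishes at $p_1,p_2,p_3$. In Case II we get $u_3=0$, while $u_1$ vanishes at $p_1,p_2,p_a$. In both cases these $u$ span at most one dimension. So $\dim M\le2$, a contradiction.

Let $k=1$ and suppose that the $e_j$ span two dimensions, say $\sum\kappa_je_j=0$ with $0\neq\kappa\in\bR^3$. The triples of linear forms annihilated by $e$ are $f\kappa+t\,(\kappa\times e)$, with $f$ a linear form and $t\in\bR$. The triple in (a) has $t=0$, so $\kappa_1\ne0$. The subspace $t=0$ of $M$ has dimension at least two, and this contradicts (b).

Finally let $k=1$ with the $e_j$ independent. The triples of linear forms annihilated by $e$ are $\xi\times e$ with $\xi\in\bR^3$, and all of them lie in $M$. It follows that $e_i(p_j)=0$ for $i\ne j$ and that $e_2(p_a)=0$. In Case II we would also have $e_2(p_b)=0$, and so $e_2=0$. So Case I holds. For $\{i,j,l\}=\{1,2,3\}$ the strain on $ij$ is $\pm\xi_l\,(e_i(p_i)-e_j(p_j))$. It is identically zero on $12$ and $23$, and hence on $13$. Thus $\{w,1,2,3\}$ is rigid in $\Gamma$, contrary to (M3) for the edge $w2$.
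\end{proof}

\subsection{Equality of the ranks}

\begin{proof}[Proof of Theorem \ref{t:tame}]
Give each vertex the charge $\varepsilon(v)$. Let each vertex which is singular for $G$ or $G_t$ take $\frac12$ from each of the other two vertices of its triangle. We show that all final charges are nonnegative, contrary to \eqref{e:euler}. By Lemma \ref{l:neg} it is enough to consider a vertex $w$ which pays some singular vertex $v$.

By symmetry let $v$ be singular for $G$. Then $\delta(w)\ge6$, by Lemma \ref{l:nbr}, so $w$ is not singular for $G$. The edge $wv$ lies between a triangle and an $H$-face, so $w$ is not singular for $G_t$ either. Hence $\varepsilon(w)\ge0$, and no triangle has two singular vertices.

If $\varepsilon(w)=0$ then $(\tau,\ell)=(3,2)$, since $\tau,\ell\ge1$. One labelled face at $w$ is an $H$-face. The other cannot be an $H$-face, since $\delta(w)\geq6$, or a $B$-face, by Lemma \ref{l:zero}. So $\varepsilon(w)\ge1$.

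The number of vertices paid by $w$ is at most $\tau$. It is also at most $2\ell$, since each is joined to $w$ by an edge of a labelled face. If $\varepsilon(w)=1$ then $(\tau,\ell)$ is $(5,1)$ or $(2,3)$, and $w$ pays at most two vertices. If $\varepsilon(w)\ge2$ then $w$ can pay four. If it pays more than four then $\tau\ge5$ and $\ell\ge3$, and so $\varepsilon(w)\ge2\tau-3\ge\tau/2$.
\end{proof}

\section{Hinge inequalities}\label{s:hinge}

It remains to bound the number of sets in an exact family. In this section $\cH$ is any planar hypergraph and $J=K_\cH$. By Theorem \ref{t:tame}, Lemma \ref{l:clusters} applies to $J$.

\subsection{Counting overlaps}

\begin{lemma}\label{l:count}
Let $U\subseteq V$. Let $\cX$ consist of all the intersections of clusters with $U$ which have at least five vertices, together with any selection of those with four. Suppose that $\cX$ covers $U$ and $|\cX|\ge2$. For $v\in U$ let $m_v$ be the number of members containing $v$, and put
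\[
\eta_v=\sum_{\text{hinges }h\ni v}(\deg h-1),\qquad t_v=3(m_v-1)-\tfrac12\eta_v .
\]
Then $\sum_vt_v\le6|\cX|-7$. Moreover $t_v=0$ if $m_v=1$; $\eta_v\le1$ and $t_v\in\{\frac52,3\}$ if $m_v=2$; $t_v\ge5$ if $m_v=3$; and $t_v\ge\frac74m_v$ if $m_v\ge4$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:six}, the components of a stress of $K_\cX$ vanish at the vertices outside $U$. So $\cS(K_\cX)=\bigoplus_{X\in\cX}\cS(X)$ and $\val(\cX)=r(K_\cX)$. This is at most $3|U|-7$, since $U$ is not a clique of $\cl(J)$. The first assertion follows because $\val(\cX)=3|U|-6|\cX|+\sum t_v$. For $m_v\ge2$, inequality \eqref{e:adm} for the members containing $v$ reads $2\eta_v\le3m_v-4$, and this gives the remaining assertions.
\end{proof}

\subsection{The components of a stress are planar}

\begin{prop}\label{p:planar}
Let $\omega\in\cS(J)$ and let $X$ be a cluster with $\omega_X\ne0$. There is a planar hypergraph $\cH_X$ on $X$ such that $\omega_X$ is a stress of $K_{\cH_X}$ and each hyperedge either is a pair in $\supp\omega_X$ or has at least four vertices. Those of the second kind are subsets of distinct hyperedges of $\cH$.
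\end{prop}

\begin{proof}
We modify $\omega$ and $\cH$ repeatedly, keeping the original clusters and the component $\omega_X$. Throughout, $\cH$ is planar, its hyperedges are cliques of $\cl(J)$, and they cover $\supp\omega$.

Let $U$ be the set of vertices at which $\omega$ does not vanish. By Lemma \ref{l:six} all components of $\omega$ are supported within $U$. Using (P1) and (P3), intersect the hyperedges with $U$, replace triples by pairs, and discard the hyperedges of size at most two which are not in $\supp\omega$. We show that if $U\not\subseteq X$ then $U$ can be made smaller, any new hyperedge lying in a cluster other than $X$. Such a hyperedge meets $X$ in at most two vertices. When $U\subseteq X$ we have $\omega=\omega_X$, and the hypergraph is as required.

Let $\cX$ consist of the intersections of clusters with $U$ which have at least five vertices (\emph{large} members), and those which have four vertices and are hyperedges (\emph{small} members). The large members cover $U$, and $X\cap U$ is one of them.

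Suppose that some $v\in U\setminus X$ lies in only one member, $Y\cap U$. Then all pairs of $\supp\omega$ at $v$, and all hyperedges at $v$, lie in $Y$. Let $Z$ be the union of these hyperedges. By subtracting stresses of copies of $K_5$ in $Z$ we can reduce the support at $v$ to at most three pairs, so that $\omega$ vanishes at $v$. Then apply (P2) at $v$. This makes $U$ smaller.

Otherwise $|\cX|\geq2$, and each vertex of a member other than $X\cap U$ has $m_v\ge2$. Distribute $t_v$ by giving $\frac32$ to each small member at $v$ and sharing the rest equally among the large members at $v$. Call $v$ \emph{simple} if $m_v=2$ and $\eta_v=1$. By Lemma \ref{l:count}, a large member receives from a vertex with $m_v\geq2$
\begin{itemize}
\item $1$, if $v$ is simple and the other member at $v$ is small;
\item $\frac54$, if $v$ is simple and the other member at $v$ is large;
\item at least $\frac32$, if $v$ is not simple;
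\item at least $\frac74$, if $m_v\ge3$ and some member at $v$ is small.
\end{itemize}
Each small member receives $6$, and $X\cap U$ receives a nonnegative amount. So some large member $Y\cap U$, with $Y\ne X$, receives less than $6$.

This member has exactly five vertices, at most one of which is not simple. Each simple vertex lies in exactly one hinge, which is contained in $Y$. By parity, exactly one vertex $z$ is not simple, and $z$ lies in an even number of the hinges contained in $Y$. Each of these hinges has a simple end, so it is shared with just one other member.

Suppose that a hinge $h\subseteq Y$ is shared with a large member. At most one vertex contributes $\frac54$, since $\frac54+\frac54+1+1+\frac32=6$. So $z\in h$, and the second hinge at $z$ is shared with a small member. But then $Y\cap U$ receives at least $\frac54+1+1+1+\frac74=6$, a contradiction.

Thus $Y\cap U$ shares no pair with another large member, and $\supp\omega_Y$ is disjoint from the supports of the other components. Replace $\omega$ by $\omega-\omega_Y$. The support shrinks, and the four simple vertices leave $U$.
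\end{proof}

\subsection{Splitting the stress space}
Choose $\omega\in\cS(J)$ with entries in the field $\mathbb{Q}(q)$, and so general that each $\supp\omega_Y$ contains the support of the $Y$-component of every stress of $J$. For the clusters with $\omega_Y\neq0$ put $J_Y=K_{\cH_Y}$, with $\cH_Y$ as in Proposition \ref{p:planar}. Sums and unions over $Y$ now refer to these clusters. The next proof differentiates a stress with respect to the placement, a device familiar from Connelly's work \cite{con}.

\begin{prop}\label{p:split}
$\cS(J\cup\bigcup_YJ_Y)=\sum_Y\cS(J_Y)$.
\end{prop}

\begin{proof}
Let $D$ be the set of edges of the $J_Y$ which are not in $J$. Each lies in some $\supp\omega_Y$. The right side contains $\cS(J)$, so it suffices to show that its restriction to $D$ is all of $\bR^D$.

Let $\sigma$ be a function on pairs which is zero off $D$ and is orthogonal to every $\cS(J_Y)$. We must show that $\sigma=0$. For each $Y$ there is a velocity field $u^Y$ with $s_e(u^Y)=\sigma_e$ on the edges of $J_Y$. Put
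\[
g_Y(v)=\sum_w\omega_Y(vw)\,(u^Y_w-u^Y_v),\qquad a_Y(e)=\omega_Y(e)\,\sigma_e .
\]
Since $\omega$ is zero on $D$ we have $\sum_Ya_Y=0$. Since $\omega_Y$ is a stress,
\begin{equation}\label{e:g}
\sum_vg_Y(v)\,p_v^T=0,\qquad p_v\cdot g_Y(v)=\sum_wa_Y(vw).
\end{equation}

Regard the entries of $\omega_Y$ as rational functions of $q$ and hold the vectors $\bar u^Y_v\in\bR^3$ fixed. Then
\[
\sum_Y\sum_{vw}\omega_Y(vw)\,(q_v-q_w)\cdot(\bar u_v^Y-\bar u_w^Y)=0
\]
identically in $q$. Differentiate with respect to $q_v$ at the given placement. The terms with derivatives of the $\omega_Y$ add up to $-\sum_e\sigma_e\,\partial\omega_e$, which is zero. So the first three coordinates of $\sum_Yg_Y(v)$ vanish. This vector is orthogonal to $p_v$ by \eqref{e:g}, and hence $\sum_Yg_Y=0$.

Suppose that some $g_Y$ is nonzero and let $U$ be the union of their supports. By \eqref{e:g} each nonempty support has at least five vertices, and each vertex of $U$ lies in at least two supports. Apply Lemma \ref{l:count} with no members of size four. Then $\sum t_v\ge\frac54\sum m_v\ge\frac{25}4|\cX|$, a contradiction. So every $g_Y$ is zero, and by \eqref{e:g} each $a_Y$ has sum zero at every vertex.

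Suppose that some $a_Y$ is nonzero, and now let $U$ be the set of ends of the pairs in their supports. Each nonempty support is a graph of minimum degree at least two which is not a triangle, so it has at least four vertices. Two pairs $vw,vw'$ of $\supp a_Y$ each lie in a further support, since $\sum_Y a_Y=0$. These further supports are different, because clusters share at most two vertices. Apply Lemma \ref{l:count} with all members of size four. Then $m_v\ge3$ on $U$, so $\sum t_v\ge\frac53\sum m_v\ge\frac{20}3|\cX|$, a contradiction. Thus every $a_Y$ is zero, and $\sigma=0$.
\end{proof}

\subsection{One set for each block}

\begin{theorem}\label{t:exact}
If the planar hypergraph $\cH$ has $m$ hyperedges of size at least four, then $J=K_\cH$ has an exact admissible family of at most $m$ sets.
\end{theorem}

\begin{proof}
We use induction on $|V|$. If $m=0$ then $J$ is planar, so it has no nonzero stress \cite{glu} and the empty family is exact. If $m\ge1$ and $V$ is a cluster then $\{V\}$ is exact.

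Otherwise the induction hypothesis gives an exact admissible family $\cX_Y$ for each $J_Y$. Let $\cX$ be their union. A hyperedge of $\cH$ of size at least four lies in one cluster and meets the others in at most two vertices. So $|\cX|\le m$, by Proposition \ref{p:planar}.

To verify \eqref{e:adm}, group the members of a subfamily by cluster. If there is one group, use the admissibility of $\cX_Y$. If there are several, a group with union $U_Y\subseteq Y$ contributes at most $2|U_Y|-5$ to the left side, and we apply \eqref{e:adm} to the subsets $U_Y$ of the clusters. So $\cX$ is admissible. Its members lie in clusters and so are rigid in $J$.

Put $J_Y^+=J_Y\cup K_{\cX_Y}$. Each edge $e$ of $J_Y^+$ outside $J_Y$ lies in the support of a stress of $J_Y+e$. With Proposition \ref{p:split} this gives
\[
\cS\Bigl(J\cup\bigcup_YJ_Y^+\Bigr)=\sum_Y\cS(J_Y^+)=\sum_{X\in\cX}\cS(X).
\]
The left side contains $\cS(J\cup K_\cX)$, and so $\cX$ is exact.
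\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\cH$ consist of the edges of the face graph and the vertex sets of the $m$ blocks. It is planar, since a block vertex outside the face graph lies in only one hyperedge. The graph $J=K_\cH$ contains $\hat G$, and $r(J)=r(\hat G)$ because the blocks are rigid. By Theorem \ref{t:tame}, $\hat G$ is tame, which gives the equivalence of (i) and (iii).

Let $\cX$ be the family given by Theorem \ref{t:exact}. It leaves no more edges of $\hat G$ uncovered than of $J$, so by \eqref{e:upper} it is exact for $\hat G$. This proves \eqref{e:rank}. In particular $r(\hat G)=|E|$ if and only if the hinge inequalities in (ii) hold, and so (i) and (ii) are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:two}]
The count $|E|=3|V|-6$ and the hinge inequalities for single sets amount to $(3,6)$-tightness. Given this, the inequality for an admissible family $\{X,Y\}$ fails precisely when $X\cap Y$ is a pair of non-adjacent vertices and both $X$ and $Y$ induce $(3,6)$-tight subgraphs.
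\end{proof}

\begin{example}\label{ex:sharp}
For $1\le i\le m$ let $X_i=\{x_{i-1},x_i,x_{i+1},b_i,d_i\}$. Let $\hat G$ be the union of the graphs $K_{X_i}$ with the edges $x_ix_{i+1}$, $1\le i<m$, removed. Place $x_0,\dots,x_{m+1}$ in order on a line. Draw the quadrilateral $x_{i-1}b_id_ix_{i+1}$ and the edges $x_ib_i$, $x_id_i$ above the line for odd $i$ and below it for even $i$. This exhibits $\hat G$ as a block and hole graph with $m$ blocks, each a copy of $K_4$.

The stresses of the $K_{X_i}$ can be scaled to cancel on the removed edges. Their sum is a stress of $\hat G$ which vanishes at no $b_i$. So every $b_i$ lies in a member of any exact family. Rotations about the axes $x_ix_{i+1}$ show that no two of the $b_i$ lie in a common rigid set. Thus the minimum in \eqref{e:rank} is not attained with fewer than $m$ sets.
\end{example}

\begin{remark}
Theorem \ref{t:main} gives a combinatorial certificate for every dependence in a block and hole graph. We have not obtained a deterministic polynomial time algorithm for finding one, or a counterpart for several blocks of the vertex splitting constructions in \cite{ckp,cck}. Planarity enters essentially in Lemma \ref{l:swap} and \eqref{e:euler}, and the argument does not settle Whiteley's conjecture for general graphs.
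\end{remark}

\end{document}
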